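\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\scal{\mathrm{scal}}
\def\RCD{\mathrm{RCD}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\e{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title[Smoothing synthetic curvature bounds]{Smoothing of synthetic curvature bounds in dimension three using Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed three-manifold whose Ricci or sectional curvature is bounded from below in the synthetic sense is conjectured to be a limit of smooth manifolds with a bound of the same kind. We prove this for all continuous Riemannian metrics. More generally, we prove it for all distances which are locally $(1+\e)$-bi-Lipschitz to Euclidean space, where $\e$ is a universal constant. This includes all Alexandrov spaces with small singularities. The approximating metrics are time slices of a Ricci flow.
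\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lower bounds on sectional and Ricci curvature make sense for metric spaces, through the theories of Alexandrov and $\RCD$ spaces, and they pass to Gromov--Hausdorff limits. It is natural to ask when a singular space is, conversely, a limit of smooth manifolds of the same dimension with a bound of the same kind. In dimension two, non-collapsed $\RCD$ spaces are Alexandrov surfaces \cite{LySt}, and Richard \cite{Ri} showed that closed Alexandrov surfaces are smoothed by the Ricci flow. In higher dimensions there are topological obstructions \cite{Ka}. In dimension three, Simon \cite{Si12} and Simon--Topping \cite{ST} used the Ricci flow to prove that non-collapsed limits are topological manifolds. Their flows are built from the approximating sequence, so they are not available on a space which is not already known to be a limit. The converse of their result is a folklore conjecture.

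\begin{conj}\label{conj}
Let $(X,d)$ be homeomorphic to a closed three-manifold. If $(X,d,\mathcal H^3)$ is an $\RCD(\kappa,3)$ space, then $X$ is a Gromov--Hausdorff limit of closed Riemannian three-manifolds with a uniform lower bound on the Ricci curvature. If $X$ is an Alexandrov space with curvature at least $\kappa$, the same holds with the sectional curvature.
\end{conj}

The polyhedral case was studied by Lebedeva, Matveev, Petrunin and Shevchishin.

\begin{thm}[\cite{LMPS}]
A closed polyhedral three-manifold with non-negative Alexandrov curvature is a Gromov--Hausdorff limit of smooth three-manifolds with non-negative sectional curvature.
\end{thm}

Their proof depends on the explicit structure of the edges and vertices. Another line of work considers Riemannian metrics of low regularity. Mondino and Ryborz \cite{MR} identified synthetic and distributional Ricci bounds for metrics in $C^0\cap W^{1,2}$. Mollification almost preserves distributional Ricci bounds for $C^1$ metrics \cite{Gr}, and does so in an integral sense for Lipschitz metrics \cite{CGHKS}. Honda and Zhang \cite{HZ} obtained Sobolev and H\"older regularity for $\RCD$ spaces with positive injectivity radius. For scalar curvature, the Ricci flow has been used to smooth weak lower bounds in \cite{BG,JSZ,LiSi,LLS}. For merely continuous metrics Simon \cite{Si02} constructed the flow, but his curvature conclusions assume an approximating sequence. As far as we know, Conjecture~\ref{conj} has remained open for continuous metrics. Our main result settles this case and also allows small singularities, with no assumption on the structure of the singular set. We write $\Psi(\e)$ for universal quantities which tend to $0$ with $\e$.

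\begin{thm}\label{thm:main}
There exists $\e_0>0$ with the following property. Let $(M^3,h)$ be a closed Riemannian manifold and let $d$ be a distance on $M$ with
$$(1+\e)^{-1}d_h\le d\le(1+\e)d_h,\qquad 0<\e\le\e_0.$$
Suppose that for some $\kappa\in\R$, either
\begin{enumerate}
\item[(a)] $(M,d,\mathcal H^3)$ is an $\RCD(\kappa,3)$ space; or
\item[(b)] $(M,d)$ is an Alexandrov space with curvature at least $\kappa$.
\end{enumerate}
Then there is a smooth Ricci-DeTurck flow $g(t)$, $t\in(0,t_0]$, on $M$ such that
\begin{enumerate}
\item[(i)] $|g(t)-h|+t|\Rm(g(t))|\le\Psi(\e)$;
\item[(ii)] $d_{g(t)}\to d$ uniformly as $t\to0$;
\item[(iii)] $\Ric(g(t))\ge\kappa_\e$ in case {\rm(a)}, and $\sec(g(t))\ge\kappa_\e$ in case {\rm(b)}.
\end{enumerate}
Here $\kappa_\e=\kappa$ if $\kappa\ge0$, and $\kappa_\e=(1+\Psi(\e))\kappa$ if $\kappa<0$.
\end{thm}

For a continuous metric, $\e$ can be taken arbitrarily small, and we obtain a characterization.

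\begin{cor}\label{cor:C0}
Let $g$ be a continuous Riemannian metric on a closed three-manifold $M$. Then $(M,d_g,\mathrm{vol}_g)$ is an $\RCD(\kappa,3)$ space if and only if $g$ is a uniform limit of smooth metrics $g_i$ with $\Ric(g_i)\ge\kappa-1/i$. Likewise, $(M,d_g)$ has Alexandrov curvature at least $\kappa$ if and only if $g$ is a uniform limit of smooth metrics with $\sec(g_i)\ge\kappa-1/i$.
\end{cor}

The bi-Lipschitz hypothesis is local, see Appendix~\ref{sec:app}. For Alexandrov spaces it follows from an infinitesimal condition.

\begin{cor}\label{cor:alex}
There exists $\e_1>0$ such that Conjecture~\ref{conj} holds for every compact three-dimensional Alexandrov space whose spaces of directions are all $\e_1$-close to the unit sphere in the Gromov--Hausdorff sense. If $\kappa\ge0$, the approximating manifolds have $\sec\ge\kappa$.
\end{cor}

We do not prove Conjecture~\ref{conj} for spaces with large singularities. For fixed $\e$ and $\kappa<0$, we also do not know whether the factor $1+\Psi(\e)$ can be removed.

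Our approach comes from the work of Lee \cite{Lee}, who made Bamler's proof \cite{Ba} of Gromov's $C^0$ limit theorem quantitative. Lee runs the Ricci-DeTurck flow from two nearby metrics in a Euclidean chart. By stability \cite{KL}, their curvatures at time $t$ differ by a negative power of $t$ times the $L^\infty$ or $L^p$ distance between the initial data. He then chooses $t$ to balance this error against a second one, which is not scaling invariant.

We have no smooth metric to compare with. Instead, at each point and scale, we compare with the flat metric of a harmonic chart. Let $E$ be the distance to that flat metric. We show that the linear term in the stability estimate has a sign, and that the remainder is superlinear in $E$. Balancing the remainder against the localization error gives, informally,
$$t\,(\kappa-\Ric(g(t)))\lesssim E^{p},\qquad p>1.$$
This estimate is still scaling invariant, and $E$ does not tend to zero at a conical point. Two further facts break the invariance. First, $E$ is bounded by $t$ times a weighted sum of scalar curvatures at later times. Second, in dimension three the scalar curvature is a strict supersolution of a linear equation of which the negative part of the curvature is a subsolution. Integration against a solution of the adjoint equation then shows that the negative part vanishes.

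Treating the negative part as a subsolution of a heat equation with potential is an idea of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. Almost isometric charts were used to fix the gauge of the flow by Deruelle, Schulze and Simon \cite{DSS}. Our use of harmonic charts goes back to Cheeger and Colding \cite{CC}, and their truncation is in the spirit of \cite{FJM}.

Organization of the paper. In Section~\ref{sec:stab} we prove a second order stability estimate for the Ricci-DeTurck flow. Section~\ref{sec:local} combines it with the synthetic bounds in harmonic charts. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:app} explains how to glue almost isometric charts.

\section{Stability of Ricci-DeTurck flow}\label{sec:stab}

We denote by $B(r)$ the ball of radius $r$ about the origin of $\R^3$, and by $C$ a universal constant which may change from line to line. We fix a smooth radial probability density $\varrho$ supported in $B(1)$ and put $\varrho_r=r^{-3}\varrho(\cdot/r)$.

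The Ricci-DeTurck flow with respect to a smooth metric $h$ is
\begin{equation}\label{eq:RDF}
\partial_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(h)\big).
\end{equation}
Its pull-back by the flow of $-W$ is a Ricci flow. We rely on the following existence theorem.

\begin{thm}[Simon \cite{Si02}]\label{thm:simon}
For every small $\eta>0$ there is $\e(\eta)>0$ such that the following holds. Let $(M^3,h)$ be closed with $|\nabla^m\Rm(h)|\le k_m$, and let $\hat g$ be a smooth metric with $|\hat g-h|\le\e(\eta)$. Then \eqref{eq:RDF} has a smooth solution on $M\times[0,T]$ with $g(0)=\hat g$, where $T=T(\eta,k_0)\le1$, and
\begin{equation}\label{eq:simon}
|g(t)-h|\le\eta,\qquad|\nabla^mg(t)|\le C_mt^{-m/2}.
\end{equation}
Norms and derivatives are those of $h$, and $C_m$ depends only on $m,k_0,\dots,k_m$.
\end{thm}

In quantitative estimates we only use $m\le50$, and the corresponding $k_m$ will be universally bounded. By interpolation, \eqref{eq:simon} gives
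\begin{equation}\label{eq:smallRm}
t|\Rm(g(t))|\le C\eta^{1/3}+Ct.
\end{equation}

\begin{rem}\label{rem:gauge}
Suppose that Theorem~\ref{thm:simon} applies to the same $\hat g$ with two backgrounds $h$ and $h'$. By uniqueness of the Ricci flow, the two solutions are isometric at each time $t$. Since $|W|\le Ct^{-1/2}$ for both, the isometry moves points by at most $C\sqrt t$.
\end{rem}

Let $\Rm'$, $\Ric'$ and $\sec'_\Pi$ be the linearizations at $g_{euc}$ of the curvature tensor, the Ricci tensor and the sectional curvature of a plane $\Pi$. They have constant coefficients, so they act on distributions. In dimension three, $\Rm'(k)$ is a linear algebraic function of $\Ric'(k)$. Put $(S\xi)_{ij}=\partial_i\xi_j+\partial_j\xi_i$ and $\mathcal Bk=\dv k-\frac12\nabla\tr k$. Then
\begin{equation}\label{eq:linRic}
\Ric'(k)=-\tfrac12\Delta k+\tfrac12S\mathcal Bk,\qquad\mathcal BS\xi=\Delta\xi,\qquad\Rm'(S\xi)=0.
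\end{equation}
We also need the linear version of normal coordinates. For a smooth $k$ on a ball about $0$, set
\begin{equation}\label{eq:xi}
\xi_i(y)=\frac12\int_0^1\Big(k_{ij}(sy)y^j+(1-s)(\partial_lk_{ij}-\partial_ik_{jl})(sy)\,y^jy^l\Big)ds.
\end{equation}
Differentiation shows that $\tilde k=k-S\xi$ satisfies $\tilde k_{ij}y^j=0$. Hence, with $Y=y\cdot\nabla$, we have $\Rm'(k)_{iljm}y^ly^m=-\frac12(Y^2+Y)\tilde k_{ij}$, which integrates to
\begin{equation}\label{eq:normal}
(k-S\xi)_{ij}(y)=-2\int_0^1s(1-s)\,\Rm'(k)_{iljm}(sy)\,y^ly^m\,ds.
\end{equation}

Fix a cutoff function $0\le\chi\le1$ which equals $1$ on $B(1)$ and is supported in $B(2)$. Let $H_t$ be the Euclidean heat kernel, and put $\varphi_{y,t}=\chi H_t(y-\cdot)$. The next proposition refines the $L^p$ stability used in \cite{Lee} by identifying the linear term.

\begin{prop}\label{prop:stab}
There are universal constants $\eta_0,P>0$ such that the following holds. Let $g(s)=g_{euc}+k(s)$ be a smooth Ricci-DeTurck flow with respect to $g_{euc}$ on $B(4)\times[0,t]$, $t\le1$, which satisfies \eqref{eq:simon} with $\eta=\eta_0$. If $\|k(0)\|_{L^2(B(4))}\le\delta\le1$, then for all $A>0$ and $y\in B(1/2)$,
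$$\big|\Rm(g(t))(y)-\langle\Rm'(k(0)),\varphi_{y,t}\rangle\big|\le C_A\big(t^{-P}\delta^{7/4}+t^A\big).$$
Here $\Rm(g(t))$ is written in the orthonormal frame $g(t)^{-1/2}\partial_i$.
\end{prop}

\begin{proof}
The equation has the form
$$\partial_sk=\Delta k+\mathcal N,\qquad\mathcal N=\dv(k*\nabla k)+\nabla k*\nabla k,$$
where the coefficients of $*$ are smooth functions of $k$. If $\eta_0$ is small, then for any cutoff function $\zeta$,
$$\frac d{ds}\int\zeta^2|k|^2\le-\int\zeta^2|\nabla k|^2+C\int|\nabla\zeta|^2|k|^2.$$
We apply this to a finite chain of cutoff functions between $B(4)$ and $B(3)$, each equal to $1$ on the support of the next. Starting from $|k|\le1$, every step gains a factor $t$. With $\delta_1=\delta+t^A$ we obtain
\begin{equation}\label{eq:energy}
\sup_{s\le t}\int_{B(3)}|k|^2+\int_0^t\int_{B(3)}|\nabla k|^2\le C_A\delta_1^2.
\end{equation}
Interpolation between \eqref{eq:energy} and the $C^{50}$ bound in \eqref{eq:simon} gives
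\begin{equation}\label{eq:interp}
\|k(s)\|_{C^4(B(2))}\le C_At^{-4}\delta_1^{7/8},\qquad s\in[t/2,t].
\end{equation}

Now apply Duhamel's formula to
$$(\partial_s-\Delta)(\chi k)=\chi\mathcal N-2\nabla\chi\cdot\nabla k-(\Delta\chi)k,$$
differentiate twice, and evaluate at $(y,t)$. The terms containing derivatives of $\chi$ are supported away from $y$, so they contribute at most $C_At^A$. For $s\le t/2$ we move all derivatives to the kernel, and \eqref{eq:energy} bounds the contribution of $\chi\mathcal N$ by $C_At^{-P}\delta_1^2$. For $s\ge t/2$ we leave them on $\chi\mathcal N$, and \eqref{eq:interp} gives the bound $C_At^{-P}\delta_1^{7/4}$. Thus
$$\big|\Rm'(k(t))(y)-\langle\Rm'(k(0)),\varphi_{y,t}\rangle\big|\le C_A\big(t^{-P}\delta_1^{7/4}+t^A\big).$$
The difference between $\Rm(g(t))$ and $\Rm'(k(t))$ is $O(|k||\nabla^2k|+|\nabla k|^2)$, and it obeys the same bound by \eqref{eq:interp}. Since $A$ is arbitrary, the result follows.
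\end{proof}

The last lemma of this section says that certain solutions of backward heat equations vary slowly.

\begin{lma}\label{lma:weight}
Suppose that $\mathrm{inj}(h)\ge1$, and that $g(t)$, $t\in(0,t_0]$, $t_0\le1$, solves \eqref{eq:RDF} and satisfies \eqref{eq:simon} and $|\Ric|\le1/(8t)$. Let $Z$ be locally Lipschitz with $|Z|+\sqrt t\,|\nabla Z|\le C/t$, and let $u>0$ solve
$$-\partial_tu=\Delta_{g(t)}u-W\cdot\nabla u+Zu,\qquad u(\cdot,t_0)=1.$$
Then $u(x,t)\le C_*u(x,4t)$ whenever $4t\le t_0$, where $C_*$ is universal.
\end{lma}

\begin{proof}
By approximation we may assume that $Z$ is smooth. Let $v=\log u$. After pulling back to the Ricci flow, Bochner's formula gives
$$(-\partial_t-\Delta-2\nabla v\cdot\nabla)|\nabla v|^2\le-4\Ric(\nabla v,\nabla v)+2\nabla v\cdot\nabla Z.$$
Hence $G(t)=\max|\nabla v|$ satisfies $-G'\le G/(4t)+Ct^{-3/2}$ and $G(t_0)=0$. It follows that $|\nabla v|\le Ct^{-1/2}$.

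We return to the DeTurck gauge. Let $\zeta\,d\mathrm{vol}_h$ be a probability measure supported in $B_h(x,\sqrt t)$ with $\int|\nabla\zeta|\le Ct^{-1/2}$. The equation for $v$ and one integration by parts give $|\frac d{ds}\int v\zeta\,d\mathrm{vol}_h|\le C/t$ for $s\in[t,4t]$. Together with the gradient bound, this yields $|v(x,t)-v(x,4t)|\le C$.
\end{proof}

\section{Local estimates in harmonic charts}\label{sec:local}

From now on $(M,h)$ and $d$ are as in Theorem~\ref{thm:main}. Put $K=\kappa$ in case (a) and $K=2\kappa$ in case (b). In both cases $(M,d,\mathcal H^3)$ is an $\RCD(K,3)$ space \cite{Pe,ZZ10,GKO}. After scaling we may assume that $|K|\le1$, $\mathrm{inj}(h)\ge1$ and $|\nabla^m\Rm(h)|\le1$ for $m\le100$. We use three standard facts.

\begin{enumerate}
\item[(F1)] The identity $(M,h)\to(M,d)$ has a metric differential almost everywhere \cite{Ki}. The Cheeger energy is quadratic and is computed by the pointwise Lipschitz constant \cite{Ch}. So this differential is the norm of a measurable Riemannian metric $g_0$ with $|g_0-h|\le C\e$. The measure $\mathcal H^3$ and the Cheeger energy are the volume and the Dirichlet energy of $g_0$. A Lipschitz function with $|\nabla f|_{g_0}\le1$ almost everywhere is $1$-Lipschitz for $d$ \cite{AGS}.
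\item[(F2)] If $f$ is $g_0$-harmonic on an open set, then $w=|\nabla f|^2_{g_0}$ lies in $W^{1,2}_{loc}\cap L^\infty_{loc}$, and $\Delta_{g_0}w\ge2Kw$ weakly \cite{Ji,ZZ16}.
\item[(F3)] In case (b), almost every pair of points is joined by a unique geodesic $\gamma_{yy'}:[0,1]\to M$. For every ball $B$ of radius at most $10$, every $f\ge0$ and every $s\in[0,1]$, we have the segment inequality \cite{CC,Re}
$$\int_B\int_Bf(\gamma_{yy'}(s))\,dy\,dy'\le C\,\mathcal H^3(B)\int_{2B}f.$$
\end{enumerate}

Choose smooth metrics $g_0^j$ with $|g^j_0-h|\le C\e$ and $g_0^j\to g_0$ in $L^2$. Let $g^j(t)$, $t\in[0,T]$, be their flows with respect to $h$, given by Theorem~\ref{thm:simon} with $\eta=\Psi(\e)$. A subsequence converges smoothly on $M\times(0,T]$ to a solution $g(t)$ of \eqref{eq:RDF} satisfying \eqref{eq:simon}. This is the flow in Theorem~\ref{thm:main}. We denote by $\omega(x,t)$ the least eigenvalue of $\Ric(g(t))$ at $x$ in case (a), and the least sectional curvature at $x$ in case (b).

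For a map $F$ into $\R^3$, let $Q_F=(\langle\nabla F^a,\nabla F^b\rangle_{g_0})$ be its Gram matrix. For $\rho\le\sqrt\e$ define
$$E(x,\rho)=\rho^2+\inf\Big\{\fint_{B_h(x,\rho)}|Q_F-I|\ :\ F\text{ is $g_0$-harmonic on }B_h(x,\rho)\Big\}.$$
The harmonic replacement of normal coordinates shows that
\begin{equation}\label{eq:Esmall}
\rho^2\le E(x,\rho)\le C\e.
\end{equation}

In Lemma~\ref{lma:chart} we will fix a small universal constant $\beta$, and then a large universal constant $\Lambda\ge200$. The constant $\e_0$ is chosen after all other universal constants.

In the next five lemmas, $x$ and $\rho$ are fixed and $\delta=E(x,\rho)$. We multiply all metrics by $(\Lambda/\rho)^2$ and identify $B_h(x,\rho)$ with $B(\Lambda)$ by normal coordinates. In these units,
$$|g_0-g_{euc}|\le C\e\ \text{ on }B(\Lambda),\qquad|\kappa|\le|K|\le\delta.$$
We fix a harmonic map $F:B(\Lambda)\to\R^3$ whose Gram matrix $Q$ satisfies $\fint|Q-I|\le\delta$.

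\begin{lma}\label{lma:gram}
We have $|DF|\le2$ on $B(\Lambda/2)$, in the operator norm. On $B(20)$,
$$\|Q-I\|_{L^2}+\|\nabla Q\|_{L^1}\le C\delta,\qquad\|\nabla Q\|_{L^2}\le C\delta^{1/4}.$$
\end{lma}

\begin{proof}
For a unit vector $e$, (F2) applies to $w=Q(e,e)$. The local maximum principle for $w-1$ gives $w\le1+C\delta$ on $B(\Lambda/2)$, and hence the bound on $DF$. For a suitable $C$, the function $v=1+C\delta-w$ then satisfies
$$\delta\le v\le2,\qquad\Delta_{g_0}v\le C\delta,\qquad\int_{B(\Lambda/2)}v\le C\delta.$$
In dimension three the weak Harnack inequality \cite[Theorem 8.18]{GT} holds for all exponents below $3$. Hence $\|v\|_{L^2(B(\Lambda/4))}\le C\delta$. Testing the inequality for $v$ with $\zeta^2v^{-1/2}$, where $\zeta$ is a cutoff function, we get
$$\int_{B(20)}v^{-3/2}|\nabla v|^2\le C\int_{B(\Lambda/4)}v^{1/2}+C\delta^{1/2}\le C\delta^{1/2}.$$
Since $v\le2$, this gives $\|\nabla v\|_{L^2}\le C\delta^{1/4}$. Since $\int_{B(20)} v^{3/2}\le C\delta^{3/2}$, the Cauchy--Schwarz inequality gives $\|\nabla v\|_{L^1}\le C\delta$. The lemma follows by polarization.
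\end{proof}

The matrix $Q$ may degenerate, so $F$ cannot serve directly as a chart for the Ricci-DeTurck flow. We modify it on a set of measure $O(\delta^2)$ and build a new background metric from the result.

\begin{lma}\label{lma:chart}
There are a smooth metric $h'$ on $M$ and a smooth embedding $\Theta:B(4)\to B(5)$ with $\Theta(0)=0$ and $\Theta^*h'=g_{euc}$, such that
\begin{enumerate}
\item[(i)] $|h'-h|\le C\beta$ and $|\nabla^m\Rm(h')|\le C$ for $m\le50$;
\item[(ii)] after adding a constant to $F$, the map $\hat F=F\circ\Theta$ satisfies
$$|D\hat F|\le3,\qquad\|D\hat F-I\|_{L^1(B(4))}\le C\delta^2,\qquad\sup_{B(4)}|\hat F-\mathrm{id}|\le C\delta^{2/3}.$$
\end{enumerate}
The constant in $C\beta$ is independent of $\beta$ and $\Lambda$. We fix $\beta$ so small that Theorem~\ref{thm:simon} applies to $g_0^j$ and $h'$ with $\eta=\eta_0$, and that $\Theta$ is locally $1.01$-bi-Lipschitz with respect to both $g_{euc}$ and $d$.
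\end{lma}

\begin{proof}
Let $y\in B(10)$ and $r\le2$. Compare $F$ with its Euclidean harmonic replacement on $B(y,\Lambda r/8)$. The gradients differ by at most $C\e$ in mean square, since $|DF|\le2$. By the interior estimate for harmonic functions, the mean $A_{y,r}$ of $DF$ on $B(y,r)$ satisfies
\begin{equation}\label{eq:BMO}
\fint_{B(y,r)}|DF-A_{y,r}|^2\le C(\Lambda^{-2}+\Lambda^3\e^2)\le\beta^2,
\end{equation}
provided that $\Lambda$ is large and then $\e$ is small.

Let $G$ be the set of $y\in B(12)$ such that $\fint_{B(y,r)}|Q-I|^2\le\beta^2$ for all $r\le4$. By Lemma~\ref{lma:gram} and the maximal inequality, $|B(12)\setminus G|\le C\delta^2$. In particular $d_G:=\operatorname{dist}(\cdot,G)\le C\delta^{2/3}$ on $B(11)$. If $d_G(y)\le r\le2$, then $B(y,r)$ lies in a ball of radius $2r$ centered in $G$. Together with \eqref{eq:BMO}, this shows that $A_{y,r}$ is within $C\beta$ of $O(3)$.

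Let $\tau_0>0$ be small and set
$$\tau=\tau_0+\varrho_{\tau_0}*\max\big\{d_G,\ \min\{1,(|y|-5)_+\}\big\}.$$
On $B(10)$ the function $\tau$ is smooth and positive, with $|\nabla\tau|\le1$ and $d_G\le\tau\le2$. It is constant outside $B(7)$. Define the smooth map
$$\tilde F(y)=\int F(y+\tau(y)z)\varrho(z)\,dz.$$
Its derivative is
$$D\tilde F(y)=\int DF(y+\tau z)(I+z\otimes\nabla\tau)\varrho(z)\,dz.$$
Since $\int z\varrho=0$, \eqref{eq:BMO} gives $|D\tilde F(y)-A_{y,\tau(y)}|\le C\beta$. Thus $\tilde F$ is a local diffeomorphism with $|\tilde F^*g_{euc}-g_{euc}|\le C\beta$.

As $\tau_0\to0$, we have $D\tilde F\to DF$ at every Lebesgue point of $DF$ in $G\cap B(5)$. Both derivatives are bounded. So for small $\tau_0$,
\begin{equation}\label{eq:Ftilde}
\int_{B(5)}|D\tilde F-DF|\le C\delta^2,\qquad\sup_{B(5)}|\tilde F-F|\le C\delta^{2/3}.
\end{equation}
Add a constant to $F$ so that $\tilde F(0)=0$. By path lifting, $\tilde F$ has an inverse branch $\Theta:B(4)\to B(5)$ with $\Theta(0)=0$, and (ii) follows from \eqref{eq:Ftilde}.

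Finally, set $h'=\zeta\tilde F^*g_{euc}+(1-\zeta)h$, where $\zeta=1$ on $B(8)$ and $\zeta$ is supported in $B(9)$. This metric is flat on $B(8)$. Outside $B(7)$, $\tilde F$ is a mollification of a Lipschitz map at a fixed scale, so its derivatives are universally bounded there. This proves (i).
\end{proof}

We now work on $B(4)$ in the chart $\Theta$, and write
$$\hat g=\Theta^*g_0=g_{euc}+k,\qquad q=Q\circ\Theta-I.$$

\begin{lma}\label{lma:ricci}
We have $\|k\|_{L^2}\le C\delta$ and $\|k+q\|_{L^1}\le C\delta^2$. There is a measure $\mu$ with values in positive semi-definite matrices such that
\begin{equation}\label{eq:laplace}
\mathcal Bk=\dv Y_1,\qquad\Delta q=2\mu+2KI+Y_2+\dv Y_3,
\end{equation}
where $\|Y_1\|_{L^1}+\|Y_2\|_{L^1}+\|Y_3\|_{L^1}\le C\delta^{5/4}$. Consequently, for $\varphi\in C_c^\infty(B(4))$,
\begin{equation}\label{eq:riclin}
|\langle\Ric'(k)-\mu-KI,\varphi\rangle|\le C\delta^{5/4}\|\varphi\|_{C^2}.
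\end{equation}
\end{lma}

\begin{proof}
From $I+q=D\hat F\,\hat g^{-1}D\hat F^T$ we get $|\hat g^{-1}-I-q|\le C|D\hat F-I|$. The first two estimates now follow from Lemmas~\ref{lma:gram} and~\ref{lma:chart}.

Put $a^{ij}=\sqrt{\det\hat g}\,\hat g^{ij}$. Harmonicity means that $\partial_j(a^{ij}\partial_i\hat F^b)=0$, and
$$a^{ij}\partial_i\hat F^b=I_{bj}-k_{bj}+\tfrac12(\tr k)I_{bj}+O(|k|^2+|D\hat F-I|).$$
This gives the first identity, with $\|Y_1\|_{L^1}\le C\delta^2$. By (F2) applied to the functions $e\cdot F$, the distribution
$$2\mu:=\partial_j(a^{ij}\partial_iq)-2K\sqrt{\det\hat g}\,(I+q)$$
is a positive semi-definite measure. The second identity holds with $Y_2=2K(\sqrt{\det\hat g}\,(I+q)-I)$ and $Y_3=(I-a)\nabla q$. We have $\|Y_2\|_{L^1}\le C\delta^2$ and $\|Y_3\|_{L^1}\le C\|k\|_{L^2}\|\nabla q\|_{L^2}\le C\delta^{5/4}$. Finally, \eqref{eq:riclin} follows from \eqref{eq:linRic} and \eqref{eq:laplace}.
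\end{proof}

The next lemma is the counterpart of \eqref{eq:riclin} for sectional curvature. We put $\alpha=1/200$.

\begin{lma}\label{lma:sec}
In case {\rm(b)}, for every plane $\Pi$ and every $0\le\varphi\in C_c^\infty(B(2))$,
$$\langle\sec'_\Pi(k),\varphi\rangle\ge\kappa\int\varphi-C\delta^{1+\alpha}\|\varphi\|_{C^3}.$$
\end{lma}

\begin{proof}
We first linearize the distance. Consider pairs $y,y+v$ with $y\in B(5/2)$ and $|v|\le1/10$, and abbreviate $d=d(y,y+v)$. Set
$$e(y,v)=d^2-|v|^2-\int_0^1k(y+sv)(v,v)\,ds.$$

\begin{claim}\label{claim:dist}
We have $\iint\big|d^2-|v|^2\big|^2\le C\delta^2$ and $\iint|e|\le C\delta^{11/10}$, where the integrals are over all such pairs.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:dist}]
Comparison with the straight segment shows that $e\le0$ almost everywhere. The geodesic $\gamma$ between the two points stays in $B(3)$. By (F1) and (F3), for almost every pair,
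\begin{equation}\label{eq:geo}
d^2=|v|^2+\int_0^1|\gamma'-v|^2\,ds+\int_0^1k(\gamma)(\gamma',\gamma')\,ds.
\end{equation}
These two facts give
$$\big|d^2-|v|^2\big|+\int_0^1|\gamma'-v|^2\le C\int_0^1\big(|k|(\gamma(s))+|k|(y+sv)\big)ds.$$
By (F3) and its Euclidean version, we obtain the first estimate, and also $\iint\int_0^1|\gamma'-v|^2\le C\delta$. Again by \eqref{eq:geo},
$$|e|\le\int_0^1\big(k(y+sv)(v,v)-k(\gamma)(\gamma',\gamma')\big)ds.$$
We replace $k$ by $k_\sigma=\varrho_\sigma*k$ on the right. Lemmas~\ref{lma:gram} and~\ref{lma:ricci} give, on $B(3)$,
$$\|k-k_\sigma\|_{L^1}\le C(\sigma\delta+\delta^2),\qquad\|k_\sigma\|_{C^1}\le C\sigma^{-4}\delta.$$
Moreover $|\gamma(s)-y-sv|\le\int_0^1|\gamma'-v|$. Therefore
$$\iint|e|\le C\big(\sigma\delta+\delta^2+\sigma^{-4}\delta^{3/2}\big),$$
and we take $\sigma=\delta^{1/10}$.
\end{proof}

Let $e_1,e_2\in\Pi$ be unit vectors at angle $2\pi/3$, and let $\lambda=\delta^\alpha$. For $i=1,2$, let $v_i$ range over the ball $B(\lambda e_i,\lambda^2)$. Put $v_0=0$ and $v_3=-v_1-v_2$. The four points $y+v_i$ are coplanar, and $y$ is the barycenter of the other three. Let $d_{ij}$ be their mutual distances, and let $v_{ij}=v_j-v_i$. By the definition of an Alexandrov space, the three comparison angles at $y$ sum to at most $2\pi$.

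The angle sum is a smooth function of $\kappa$ and the six numbers $d_{ij}^2$ in the range which occurs here. It equals $2\pi$ when $\kappa=0$ and $d_{ij}=|v_{ij}|$. By Legendre's theorem on small spherical triangles, its $\kappa$-derivative there is $\mathcal A/3$, where $\mathcal A\approx\lambda^2$ is the area of the triangle $v_1v_2v_3$. Taylor's formula gives
\begin{equation}\label{eq:angle}
\sum_{i<j}c_{ij}\big(d_{ij}^2-|v_{ij}|^2\big)+\frac{\kappa\mathcal A}3\le C\lambda^{-4}\sum_{i<j}\big|d_{ij}^2-|v_{ij}|^2\big|^2+C\kappa^2,
\end{equation}
where $c_{ij}=O(\lambda^{-2})$ depends only on $(v_1,v_2)$. For a smooth tensor $l$, define
$$T(l)=\sum_{i<j}c_{ij}\int_0^1l(v_i+sv_{ij})(v_{ij},v_{ij})\,ds.$$
Multiply \eqref{eq:angle} by $\varphi(y)$, integrate in $y$, and average over $(v_1,v_2)$. Each of the six pairs of points is then distributed with density at most $C\lambda^{-6}\|\varphi\|_{L^\infty}$. With $k^\varphi(z)=\int k(y+z)\varphi(y)\,dy$, Claim~\ref{claim:dist} yields
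\begin{equation}\label{eq:avg}
\fint\Big(T(k^\varphi)+\frac{\kappa\mathcal A}3\int\varphi\Big)dv_1dv_2\le C\lambda^{-10}\delta^{11/10}\|\varphi\|_{L^\infty}.
\end{equation}

The functional $T$ is the first variation of the angle sum with respect to the metric. It vanishes on every $S\xi$, since for four points in Euclidean space the angle sum is at most $2\pi$. So we may replace $k^\varphi$ by the right hand side of \eqref{eq:normal}, which equals
$$-\tfrac13\Rm'(k^\varphi)(0)(\cdot,z,\cdot,z)+O\big(|z|^3\delta\|\varphi\|_{C^3}\big).$$
Let $\Pi'$ be the plane spanned by $v_1,v_2$. On $\Pi'$, the leading term is that of the model surface of curvature $\kappa'=\sec'_{\Pi'}(k^\varphi)(0)$ in normal coordinates. In that surface the $\kappa'$-comparison angles sum to exactly $2\pi$. Hence
$$T(k^\varphi)=-\kappa'\mathcal A/3+O\big(\lambda^3\delta\|\varphi\|_{C^3}\big).$$
Since $\Pi'$ is within $C\lambda$ of $\Pi$, we have $\kappa'=\langle\sec'_\Pi(k),\varphi\rangle+O(\lambda\delta\|\varphi\|_{C^2})$. Inserting this in \eqref{eq:avg}, we get
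$$\kappa\int\varphi-\langle\sec'_\Pi(k),\varphi\rangle\le C\big(\lambda\delta+\lambda^{-12}\delta^{11/10}\big)\|\varphi\|_{C^3}\le C\delta^{1+\alpha}\|\varphi\|_{C^3}.\qedhere$$
\end{proof}

Next we show that the mass of $\mu$ controls the distance to a flat metric on smaller balls. Here we use that the Weyl tensor vanishes in dimension three.

\begin{lma}\label{lma:improve}
For $r>0$ below a universal constant, put
$$m=r^{-1}\tr\mu(B(20r))+r^2|K|+r^{-10}\delta^{5/4}.$$
If $m\le1$, there is a $\hat g$-harmonic map $F'$ on $B(2r)$ with $\fint_{B(2r)}|Q_{F'}-I|\le Cm$.
\end{lma}

\begin{proof}
Let $k_r=\varrho_r*k$. By \eqref{eq:riclin} and the positivity of $\mu$,
$$r^2|\Rm'(k_r)|+r^3|\nabla\Rm'(k_r)|\le Cm\quad\text{on }B(10r).$$
Let $\xi$ be the vector field \eqref{eq:xi} associated with $k_r$. By \eqref{eq:normal}, on $B(10r)$,
\begin{equation}\label{eq:SV}
|k_r-S\xi|+r|\nabla(k_r-S\xi)|\le Cm,\qquad|\nabla\xi|+r|\nabla^2\xi|\le Cr^{-3}\delta.
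\end{equation}
Since $\Delta\xi=\mathcal Bk_r-\mathcal B(k_r-S\xi)$, the first identity in \eqref{eq:laplace} gives $r|\Delta\xi|\le Cm$.

By the mean value property, $q-\varrho_r*q=\Gamma_r*\Delta q$ for a kernel $\Gamma_r$ supported in $\overline{B(r)}$, with $\|\Gamma_r\|_{L^1}+r\|\nabla\Gamma_r\|_{L^1}\le Cr^2$. The second identity in \eqref{eq:laplace} therefore gives $\fint_{B(2r)}|q-\varrho_r*q|\le Cm$. Combining this with $\|k+q\|_{L^1}\le C\delta^2$ and \eqref{eq:SV}, we get
\begin{equation}\label{eq:qxi}
\fint_{B(2r)}|q+S\xi|\le Cm.
\end{equation}

As $m\le1$, we have $\delta\le r^8$. So $\hat F$ maps $B(2r)$ into $B(3r)$, by Lemma~\ref{lma:chart}. Since $\hat F$ is harmonic,
$$\Delta_{\hat g}(\xi\circ\hat F)=(\Delta\xi)\circ\hat F+q^{ab}(\partial_a\partial_b\xi)\circ\hat F.$$
The right hand side has root mean square at most $Cm/r$ on $B(2r)$. Let $v\in W_0^{1,2}(B(2r))$ solve $\Delta_{\hat g}v=\Delta_{\hat g}(\xi\circ\hat F)$, so that $\fint|\nabla v|^2\le Cm^2$. The map $F'=\hat F+\xi\circ\hat F-v$ is harmonic, and
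$$Q_{F'}-I=q+(S\xi)\circ\hat F+O\big(r^{-3}\delta|q|+r^{-6}\delta^2+|\nabla v|+|\nabla v|^2\big).$$
Finally, $|(S\xi)\circ\hat F-S\xi|\le Cr^{-4}\delta^{5/3}\le Cm$, and the lemma follows from \eqref{eq:qxi}.
\end{proof}

We return to the original units and combine these lemmas with the stability estimate.

\begin{prop}\label{prop:local}
There are universal constants $L_0,P_1$ such that the following holds. Let $\rho\le\sqrt\e$, $t\le T$ and $L:=\rho/\sqrt t\ge L_0$. Then for all $x\in M$ and $A>0$,
$$t(\kappa-\omega(x,t))\le\mathcal E,\qquad E(x,\sqrt t)\le Ct\big(|\scal_{g(t)}(x)|+1\big)+\mathcal E,$$
where $\mathcal E=C_A\big(L^{P_1}E(x,\rho)^{1+\alpha}+L^{-A}\big)$.
\end{prop}

\begin{proof}
Rescale as above, so that the time becomes $t=\Lambda^2L^{-2}$. Every error term below has the form of $\mathcal E$, after enlarging $P_1$ and $C_A$.

If $L_0$ is large, the flow from $g_0^j$ with respect to $h'$ exists on $[0,t]$. In the chart $\Theta$ it is a Ricci-DeTurck flow with respect to $g_{euc}$. Its initial value converges to $g_{euc}+k$ in $L^2$ as $j\to\infty$, so Proposition~\ref{prop:stab} applies with $C\delta$ in place of $\delta$. By Remark~\ref{rem:gauge}, its curvature at time $t$, at some point $y_j$ with $|y_j|\le C\sqrt t$, is isometric to that of $g^j(t)$ at $x$. Letting $j\to\infty$ along a subsequence, we find $y$ with $|y|\le C\sqrt t$ such that, in some orthonormal frame,
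\begin{equation}\label{eq:compare}
\big|\Rm(g(t))(x)-\langle\Rm'(k),\varphi_{y,t}\rangle\big|\le\mathcal E.
\end{equation}

The function $\varphi_{y,t}$ is non-negative, its integral is $1+O(t^A)$, and its $C^3$ norm is at most $Ct^{-3}$. The first estimate thus follows from \eqref{eq:compare}, together with \eqref{eq:riclin} in case (a) and Lemma~\ref{lma:sec} in case (b).

Next, $\varphi_{y,t}\ge C^{-1}t^{-3/2}$ on $B(20\sqrt t)$. Taking traces in \eqref{eq:riclin} and \eqref{eq:compare}, we get
$$t^{-1/2}\tr\mu(B(20\sqrt t))\le Ct\big(|\scal_{g(t)}(x)|+|K|\big)+\mathcal E.$$
Apply Lemma~\ref{lma:improve} with $r=\sqrt t$, noting that $\Theta(B(2r))$ contains $B_h(x,r)$. Scaling back gives the second estimate when $m\le1$. When $m>1$ it follows from \eqref{eq:Esmall}.
\end{proof}

\section{Smoothing under synthetic bounds}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
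We keep the notation of Section~\ref{sec:local} and put $t_0=\min\{T,\e^2/16\}$. Constants denoted by $C'$ may depend on $(M,h)$, $\e$ and the flow, but not on $t$. Property (i) follows from \eqref{eq:simon} and \eqref{eq:smallRm}. In particular we may assume that $t|\Ric|\le1/8$ and $t|\scal|\le1/2$.

Let $C_*$ be the constant of Lemma~\ref{lma:weight}, and fix a universal $N\ge3$ with $2^{N-2}\ge2C_*$. For $t\le t_0$, define
\begin{align*}
D(x,t)&=\max\big\{2^{-jN}E(x,2^j\sqrt t)\ :\ j\ge0,\ 2^j\sqrt t\le\sqrt\e\big\},\\
\mathcal S(x,t)&=t_0^{-1}+\sum_{j\ge0,\ 4^jt\le t_0}2^{-j(N-2)}\,|\scal_{g(4^jt)}(x)|.
\end{align*}
By \eqref{eq:Esmall} we have $t\le D\le C\e$. We first choose the ratio between scale and time in Proposition~\ref{prop:local} so as to balance its two error terms.

\begin{claim}\label{claim:pinch}
With $p=1+\alpha/2$, we have $t(\kappa-\omega)_+\le CD^p$ and $D\le Ct\,\mathcal S$.
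\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:pinch}]
Fix $\gamma\in(0,1/4)$ with $\gamma(P_1+2N)\le\alpha/2$, and let $A=2/\gamma$. Given $(x,t)$, let $L$ be the power of $2$ with $D^{-\gamma}\le L<2D^{-\gamma}$, where $D=D(x,t)$. Then $L\ge L_0$ if $\e_0$ is small. Also $\rho:=L\sqrt t\le2t^{1/4}\le\sqrt\e$, and $E(x,\rho)\le L^ND$. Hence
$$\mathcal E\le C\big(L^{P_1+2N}D^{1+\alpha}+D^2\big)\le CD^p.$$
Proposition~\ref{prop:local} now gives the first estimate, and also
\begin{equation}\label{eq:iter}
E(x,\sqrt t)\le Ct\big(|\scal_{g(t)}(x)|+1\big)+C\e^{p-1}D(x,t).
\end{equation}
If $4^jt\le t_0$, we apply \eqref{eq:iter} at time $4^jt$ and use $D(x,4^jt)\le2^{jN}D(x,t)$. This gives
$$2^{-jN}E(x,2^j\sqrt t)\le Ct\,\mathcal S(x,t)+C\e^{p-1}D(x,t).$$
If $4^jt>t_0$, the left hand side is at most $4^{-j}\le t/t_0$. Take the maximum over $j$. For small $\e_0$ the last term can be absorbed, and the second estimate follows.
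\end{proof}

We now turn to the evolution of the curvature. Let $m_1\le m_2\le m_3$ be the eigenvalues of the curvature operator, normalized so that their sum is $\scal$. Then $\omega=(m_1+m_2)/2$ in case (a), and $\omega=m_1/2$ in case (b). Put
$$V=(m_3)_+,\qquad\omega_-=\max\{-\omega,0\},\qquad\Box=\partial_t-\Delta_{g(t)}-W\cdot\nabla.$$
Hamilton's evolution equations \cite{Ha82,Ha86} give
\begin{align*}
\Box m_1&\ge m_1^2+m_2m_3,\\
\Box(m_1+m_2)&\ge m_1^2+m_2^2+m_3(m_1+m_2),\\
\Box\,\scal&=m_3\,\scal+m_1^2+m_1m_2+m_2^2.
\end{align*}
The two inequalities hold in the barrier sense, and hence in the sense of distributions. In both cases (a) and (b), it follows that
\begin{equation}\label{eq:evol}
\Box\omega\ge-V\omega_-,\qquad(\Box-V)\,\scal\ge3\omega^2,\qquad0\le V\le\scal+6\omega_-.
\end{equation}
Define
$$\ell=\begin{cases}(\kappa-\omega)_+&\text{if }\kappa\ge0,\\ e^{-12|\kappa|t}(\omega_--z)_+&\text{if }\kappa<0,\end{cases}\qquad z=|\kappa|e^{12|\kappa|t}(1+t\,\scal).$$

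\begin{claim}\label{claim:sub}
We have $(\Box-V)\ell\le0$, $\ \omega_-\le2\ell+4$, and $\ell\le(\kappa-\omega)_++2t|\scal|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:sub}]
The last two inequalities follow from $|\kappa|\le1$, $e^{12|\kappa|t}\le2$ and $t|\scal|\le1/2$. If $\kappa\ge0$, then $\omega_-\le\ell$, and the first inequality follows from \eqref{eq:evol} and Kato's inequality. If $\kappa<0$, then \eqref{eq:evol} gives $(\Box-V)\omega_-\le0$ and
$$(\Box-V)z\ge12|\kappa|z+|\kappa|e^{12|\kappa|t}(\scal-V)\ge12|\kappa|(z-\omega_-).$$
Thus $(\Box-V)(\omega_--z)\le12|\kappa|(\omega_--z)$, and we apply Kato's inequality again.
\end{proof}

\begin{claim}\label{claim:zero}
$\ell\equiv0$ on $M\times(0,t_0]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:zero}]
Let $u$ be the function in Lemma~\ref{lma:weight} with $Z=V-\scal$. Integration by parts shows that
$$\frac d{dt}\int fu\,d\mathrm{vol}_{g(t)}=\int\big((\Box-V)f\big)u\,d\mathrm{vol}_{g(t)}.$$
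We omit the volume form from now on, and set
$$a(t)=\int\ell u,\qquad b(t)=\int\scal\cdot u,\qquad c(t)=\int u.$$
By \eqref{eq:evol} and Claim~\ref{claim:sub},
\begin{equation}\label{eq:abc}
a'\le0,\qquad b'\ge3\int\omega^2u,\qquad c'=-\int Vu\le0.
\end{equation}
In particular $b(t)\le b(t_0)$. Since $|\scal|+V\le2\,\scal+18\omega_-$, we obtain
\begin{equation}\label{eq:mass}
\int(|\scal|+V)u\le Ca(t)+C'(1+c(t)).
\end{equation}
By Lemma~\ref{lma:weight}, $u(x,t)\le C_*^ju(x,4^jt)$, and the volume forms at all times are comparable. We apply \eqref{eq:mass} at the times $4^jt$. Using the choice of $N$ and the monotonicity of $a$ and $c$, we get
\begin{equation}\label{eq:Smass}
\int\mathcal Su\le Ca(t)+C'(1+c(t)).
\end{equation}

We first show that these quantities stay bounded as $t\to0$. Claims~\ref{claim:pinch} and~\ref{claim:sub} give $\ell\le C(\e^{p-1}+t_0)\mathcal S$. The coefficient of $a$ in \eqref{eq:Smass} is universal, so for small $\e_0$ we conclude that $a\le C'(1+c)$. Then $-c'\le C'(1+c)$ by \eqref{eq:abc} and \eqref{eq:mass}. Hence $c$ is bounded on $(0,t_0]$, and so are $a$, $|b|$ and $\int\mathcal Su$.

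It now follows from \eqref{eq:abc} that $\int_0^{t_0}\int\omega^2u\,dt<\infty$. So there is a sequence $t_i\to0$ along which
$$t\int(\kappa-\omega)_+^2u\to0.$$
Let $\theta>0$. At points where $t(\kappa-\omega)_+\le\theta$, Claim~\ref{claim:pinch} gives
$$(\kappa-\omega)_+\le\theta^{1-1/p}\,t^{-1}\big(t(\kappa-\omega)_+\big)^{1/p}\le C\theta^{1-1/p}\mathcal S.$$
At all other points, $(\kappa-\omega)_+\le\theta^{-1}t(\kappa-\omega)_+^2$. Therefore
$$a(t)\le\big(C\theta^{1-1/p}+2t\big)\int\mathcal Su+\frac t\theta\int(\kappa-\omega)_+^2u.$$
Letting $t=t_i\to0$ and then $\theta\to0$, we find that $a(t_i)\to0$. Since $a$ is non-negative and non-increasing, $a\equiv0$. As $u>0$, this proves the claim.
\end{proof}

Claim~\ref{claim:zero} says that $\omega\ge\kappa$ if $\kappa\ge0$, and that $\omega\ge\kappa e^{12|\kappa|t}(1+t\,\scal)$ if $\kappa<0$.Together with (i), this proves (iii).

It remains to prove (ii). We first check that $g(t)\to g_0$ in $L^2$; see also \cite{LiSi}. For fixed $i$, the equation \eqref{eq:RDF} and an integration by parts give
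$$\frac d{dt}\int|g^j(t)-g_0^i|^2\,d\mathrm{vol}_h\le-(1-\Psi(\e))\int|\nabla g^j(t)|^2\,d\mathrm{vol}_h+C_i,$$
with $C_i$ independent of $j$. Hence $\|g(t)-g_0^i\|_{L^2}^2\le\|g_0-g_0^i\|_{L^2}^2+C_it$. We let $t\to0$ and then $i\to\infty$.

Fix $x,y\in M$ and let $f=d(x,\cdot)$. Then $(|\nabla f|_{g(t)}-1)_+\to0$ in $L^1$. The metrics $g(t)$ have a uniform lower Ricci bound by (iii), so the segment inequality \cite{CC} holds for them with uniform constants. For fixed $r>0$, it gives points $x'\in B_h(x,r)$ and $y'\in B_h(y,r)$ with $|f(x')-f(y')|\le d_{g(t)}(x',y')+o(1)$ as $t\to0$. Since $r$ is arbitrary, $d(x,y)\le\liminf_{t\to0}d_{g(t)}(x,y)$.

Conversely, the functions $d_{g(t)}(x,\cdot)$ are uniformly Lipschitz. By weak lower semicontinuity, every subsequential limit as $t\to0$ has $g_0$-gradient at most $1$ almost everywhere. By (F1) such a limit is $1$-Lipschitz for $d$, and it vanishes at $x$. Thus $\limsup_{t\to0}d_{g(t)}(x,y)\le d(x,y)$. The convergence is uniform by equicontinuity.
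\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C0}]
Both synthetic conditions are stable under uniform convergence of the metric, which gives one direction. For the other, choose smooth metrics $h_i\to g$ uniformly. Theorem~\ref{thm:main} applies to $(M,h_i)$ and $d_g$ with $\e=\e_i\to0$. Any time slice $g_i$ of the resulting flow satisfies $|g_i-h_i|\le\Psi(\e_i)$ and has curvature at least $\kappa_{\e_i}$. Since $\kappa_{\e_i}\to\kappa$, we conclude by passing to a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alex}]
Every point is $(3,\Psi(\e_1))$-strained. By \cite[Theorem 9.4]{BGP}, such a point has a neighborhood which is $(1+\Psi(\e_1))$-bi-Lipschitz to an open subset of $\R^3$. The corollary follows from Lemma~\ref{lma:glue} and Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Gluing of almost isometric charts}\label{sec:app}

The following lemma is probably well known, and we include a proof for completeness. It uses two theorems of John \cite{Jo61,Jo68}, valid for small $\eta$. First, a $(1+\eta)$-bi-Lipschitz map from a ball of radius $r$ in $\R^3$ into $\R^3$ is within $C\eta r$ of an isometry. Second, a locally $(1+\eta)$-bi-Lipschitz map from a ball in $\R^3$ into $\R^3$ is $(1+C\eta)$-bi-Lipschitz on the concentric ball of a quarter of the radius.

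\begin{lma}\label{lma:glue}
Let $X$ be a compact length space in which every point has a neighborhood that is $(1+\e)$-bi-Lipschitz to an open subset of $\R^3$. If $\e$ is small, then $X$ is $(1+C\e)$-bi-Lipschitz to a closed smooth Riemannian manifold.
\end{lma}

\begin{proof}
Call an open set $U\subset X$ \emph{$\eta$-smooth} if it carries a smooth structure and a smooth metric whose distance is locally $(1+\eta)$-bi-Lipschitz to $d$. Since $X$ has covering dimension three, it is the union of four open sets, each of which is a disjoint union of chart domains. It is therefore enough to show that if $U$ is $\eta$-smooth with $\eta\ge\e$, and $O$ is a disjoint union of chart domains, then $U\cup O$ is $C\eta$-smooth. Indeed, local bi-Lipschitz bounds between length metrics are global.

We treat each chart domain separately, so let $\psi:O\to\R^3$ be a single chart. Choose a smooth $\tau>0$ on $U\cap O$ with $|\nabla\tau|\le1$ and $\tau\le\eta\operatorname{dist}(\cdot,X\setminus(U\cap O))$. We take $\tau$ so small that at the scale $\tau$, the metric of $U$ is $\eta$-close to Euclidean in $C^1$ and is $(1+2\eta)$-bi-Lipschitz to $d$. Define
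$$\tilde\psi(y)=\int_{T_yU}\psi\big(\exp_y(\tau(y)z)\big)\varrho(z)\,dz\quad\text{on }U\cap O,\qquad\tilde\psi=\psi\quad\text{on }O\setminus U.$$
Differentiate the kernel and apply the first theorem of John. This shows that on $U\cap O$ the map $\tilde\psi$ is smooth, with derivative within $C\eta$ of an isometry.

We claim that $\tilde\psi$ is also $(1+C\eta)$-bi-Lipschitz near each point of $O\setminus U$. Let $y,y'$ be near such a point. If $\operatorname{dist}(y,O\setminus U)\le10\,d(y,y')$, then $|\tilde\psi-\psi|\le C\eta\,d(y,y')$ at both points, and the estimate follows from that for $\psi$. Otherwise it follows from the second theorem of John, applied to $\tilde\psi\circ\psi^{-1}$.

So the restrictions of $\tilde\psi$ to small open sets extend the smooth structure of $U$ to $U\cup O$. We combine the metric of $U$ with $\tilde\psi^*g_{euc}$ by a partition of unity, and obtain the required metric.
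\end{proof}

\end{document}
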